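\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\zf}{\mathfrak z}
\newcommand{\vf}{\mathfrak v}
\newcommand{\wf}{\mathfrak w}
\newcommand{\cc}{\mathfrak c}
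\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\CC}{\mathfrak C}
\newcommand{\CN}{\mathfrak C^{nil}}
\newcommand{\TT}{\mathfrak T}
\newcommand{\UU}{\mathfrak U}

\begin{document}

\title{Irreducible components of the nilpotent commuting variety\\ of graded and symmetric Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a semisimple Lie algebra graded by a finite cyclic group. We determine the irreducible components of the variety of commuting pairs of nilpotent elements in $\g_1\times\g_{-1}$. All of them have dimension $\dim\g_1$, and they are indexed by the distinguished nilpotent orbits.
For symmetric Lie algebras this is a conjecture of Bulois \cite{Bu1}, left open in types AI, AII, BDI, CI and EI. For the trivial grading we obtain a new proof of Premet's theorem in characteristic $0$. The argument involves no case analysis.
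It also shows that the variety of commuting unipotent pairs of a semisimple group is equidimensional in every characteristic.
\end{abstract}

\section{Introduction and Notation}

We work over an algebraically closed field $\K$, of characteristic $0$ except in subsection \ref{unip}. Fix an integer $m\geqslant1$, a primitive $m$-th root of unity $\zeta$, a semisimple Lie algebra $\g$ and an automorphism $\theta$ of $\g$ with $\theta^m=1$. If $\g_i$ is the $\zeta^i$-eigenspace of $\theta$, then
$$\g=\bigoplus_{i\in\Z/m\Z}\g_i .$$
Let $G$ be the adjoint group of $\g$ and $K$ the connected subgroup with Lie algebra $\g_0$. The Killing form $\kappa$ puts $\g_i$ and $\g_{-i}$ in duality.

For a $\theta$-stable subspace $\wf$ we set $\wf_i=\wf\cap\g_i$. If $p$ is an element of $\g$ or a pair of elements, $\wf^p$ is its centralizer in $\wf$ and $K^p$ is its stabilizer in $K$. The Jordan decomposition is written $x=x_s+x_n$. By its uniqueness, $x_s$ and $x_n$ lie in $\g_i$ when $x$ does.

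The commuting variety and the nilpotent commuting variety of $(\g,\theta)$ are
\begin{align*}
\CC&=\CC(\g):=\{(x,y)\in\g_1\times\g_{-1}\mid [x,y]=0\},\\
\CN&=\CN(\g):=\{(x,y)\in\CC\mid x\mbox{ and }y\mbox{ are nilpotent}\}.
\end{align*}
The group $K$ acts diagonally on both. When $m=1$ they are the usual varieties attached to $\g$. When $m=2$ they are those of the symmetric Lie algebra $\g=\kk\oplus\pp$, with $\pp=\g_1=\g_{-1}$.

\begin{defin}
For a nilpotent element $e\in\g_1$, set $\TT(e):=\overline{K.(e,\g_{-1}^e)}$. We call $e$, and its orbit, \emph{distinguished} if all elements of $\g_{-1}^e$ are nilpotent.
\end{defin}

If $e$ is distinguished, then $\TT(e)$ is an irreducible component of $\CN$ of dimension $\dim\g_1$, which is the largest possible (Lemma \ref{conormal}). The problem is to exclude smaller components, that is, to prove
\begin{equation}\tag{$\mathcal E$}\label{E}
\mbox{The irreducible components of $\CN$ are the $\TT(e)$ with $e$ distinguished.}
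\end{equation}

For $m=1$ and $\g=\mathfrak{sl}_n$, statement \eqref{E} is due to Baranovsky \cite{Ba}. It amounts to the irreducibility of the punctual Hilbert scheme of the plane, proved by Brian\c con \cite{Br}. Baranovsky conjectured \eqref{E} for $m=1$ and all $\g$, and Premet \cite{Pr} proved this conjecture, also in good positive characteristic.
For $m\geqslant2$ and an inner grading of $\mathfrak{sl}_n$, the variety $\CN$ is Lusztig's nilpotent variety of a cyclic quiver, which is equidimensional \cite[\S12]{Lu2}.

For $m=2$, statement \eqref{E} is the conjecture of Bulois \cite{Bu1}. He established it for most simple types by a case-by-case study of nilpotent orbits. The four infinite families AI, AII, BDI, CI and the type EI were not settled in general, and to our knowledge they have remained open. The recent paper \cite{Pa} on commuting varieties of symmetric pairs deals with their dimension and their components of maximal dimension. For $m\geqslant3$ we know of no general result.

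We prove \eqref{E} for every $\g$, $\theta$ and $m$ (Theorem \ref{main}).

The method comes from Bulois's paper \cite{Bu2} on the irregular locus of $\CC$, which builds on \cite{Ri,Po}. There, $\CC$ is cut into classes attached to Levi subalgebras. A pair is then studied by comparing its centralizer in $\g_0$ with its centralizer in the Levi subalgebra, and this is how rigid pairs are shown to produce irreducible components of $\CC$. We apply the same decomposition and the same comparison to $\CN$, which is not considered in \cite{Bu2}.

The additional ingredient is an extension argument. The Levi subalgebra attached to a pair can be encoded by a point of an \emph{affine} variety, so it cannot degenerate only in codimension $2$. The idea of bounding from below the dimension of a locus where points collide, by a purity or connectedness theorem, is due to Gaffney and Lazarsfeld \cite{GL}; see \cite{Ga} for Hilbert schemes. Their argument requires a smooth base, whereas ours applies to the singular and reducible variety $\CC$.

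In section \ref{prelim}, we set up the decomposition of $\CC$ for an arbitrary grading.

In section \ref{proof}, we show that a component of $\CN$ of dimension less than $\dim\g_1$ would consist generically of pairs lying in a proper Levi subalgebra. Such pairs have large centralizers, so they are too few to fill a component.

In section \ref{conseq}, we give some consequences and adapt the proof to commuting unipotent pairs in arbitrary characteristic (Theorem \ref{group}).

\tableofcontents

\section{Preliminaries}\label{prelim}

\subsection{Conormal varieties}

We use one result of Vinberg \cite{Vi}: \emph{$K$ has finitely many orbits on the set of nilpotent elements of $\g_1$.} The following consequence is standard, cf. \cite{Pr,Bu1}.

\begin{lm}\label{conormal}
(i) Each $\TT(e)$ is an irreducible subvariety of $\CC$ of dimension $\dim\g_1$.\\
(ii) Each irreducible component of $\CN$ is contained in some $\TT(e)$. In particular $\dim\CN\leqslant\dim\g_1$.\\
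(iii) Statement \eqref{E} holds if and only if $\CN$ has no irreducible component of dimension less than $\dim\g_1$.
\end{lm}
\begin{proof}
Since $\kappa([a,e],y)=\kappa(a,[e,y])$, the space $\g_{-1}^e$ is the orthogonal of $[\g_0,e]$ in $\g_{-1}$. Thus $\dim K.e+\dim\g_{-1}^e=\dim\g_1$, which gives (i). There are finitely many $\TT(e)$ and they cover $\CN$, whence (ii). Finally, $\TT(e)\subset\CN$ exactly when $e$ is distinguished, so (iii) follows from (i) and (ii).
\end{proof}

The first projection maps $\TT(e)$ onto $\overline{K.e}$, so distinct orbits give distinct varieties $\TT(e)$.

\subsection{Admissible Levi subalgebras}

For $p=(x,y)\in\CC$, the elements $x_s\in\g_1$ and $y_s\in\g_{-1}$ are semisimple and commute. Hence
$$\lf(p):=\g^{x_s,y_s}$$
is a $\theta$-stable Levi subalgebra of $\g$ containing $x$ and $y$. As $\g$ is semisimple, we have $\lf(p)=\g$ if and only if $p\in\CN$.

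\begin{defi}
A subalgebra of the form $\lf(p)$ with $p\in\CC$ is called \emph{admissible}.
\end{defi}

Let $\lf$ be admissible. We denote by $\zf$ its centre, by $\lf'$ its derived algebra and by $\vf$ its orthogonal for $\kappa$, so that
$$\g=\zf\oplus\lf'\oplus\vf .$$
The three summands are $\theta$-stable, and $\kappa$ is non-degenerate on each of them. The nilpotent elements of $\g$ lying in $\lf$ are the nilpotent elements of the graded semisimple algebra $\lf'$. We put
$$d=d(\lf):=\dim\zf_1=\dim\zf_{-1}.$$
If $\lf=\lf(p)\neq\g$, then $(x_s,y_s)$ is a non-zero element of $\zf_1\times\zf_{-1}$, so $d\geqslant1$.

Let $L$ be the identity component of $N_K(\lf)$. Its Lie algebra is $\lf_0$, because $\lf$ is its own normalizer in $\g$. Finally, let $\varpi_\lf\in\End(\g)$ be the projector onto $\lf$ with kernel $\vf$.

\begin{lm}\label{shift}
There is a linear automorphism $u$ of $\vf$ which commutes with $\ad\lf$ and satisfies $u(\vf_i)=\vf_{i+1}$ for all $i$. In particular
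\begin{equation}\label{dimKL}
\dim K/L=\dim\vf_0=\dim\vf_1=\dim\g_1-d-\dim\lf'_1 .
\end{equation}
\end{lm}
\begin{proof}
Write $\lf=\g^{s,t}$ with $s\in\g_1$ and $t\in\g_{-1}$ semisimple and commuting. Then $\vf=[s,\g]\oplus[t,\g^s]$, and both summands are stable under $\theta$ and $\ad\lf$. The map $\ad s$ is invertible on the first one and $\ad t$ is invertible on the second one. Take $u=\ad s$ on the first summand and $u=(\ad t)^{-1}$ on the second.
\end{proof}

\begin{lm}\label{closed}
The orbit $K.\varpi_\lf$ is closed in $\End(\g)$. The admissible subalgebras form finitely many $K$-conjugacy classes.
\end{lm}
\begin{proof}
The projector $\varpi_\lf$ is fixed by a maximal torus of $G$. Its orbit under a Borel subgroup $B$ containing this torus is therefore the orbit of a unipotent group, so it is closed. As $G/B$ is complete, $\Omega:=G.\varpi_\lf$ is closed too.

The automorphism $\theta$ acts on $\End(\g)$ by conjugation and preserves $\Omega$. Let $\varpi$ be a point of the fixed locus $\Omega^\theta$. The tangent map $\g\to T_\varpi\Omega$ is surjective and $\theta$-equivariant, so it maps $\g_0$ onto $(T_\varpi\Omega)^\theta$. Hence $T_\varpi(\Omega^\theta)=T_\varpi(K.\varpi)$, and $K.\varpi$ is open in $\Omega^\theta$. It follows that $\Omega^\theta$ consists of finitely many $K$-orbits, each of them closed. Since $\g$ has finitely many $G$-conjugacy classes of Levi subalgebras, both claims follow.
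\end{proof}

\subsection{Jordan classes of commuting pairs}

Let $\lf$ be admissible. Put $\cc=\zf_1\times\zf_{-1}$, and let $\cc^\bullet$ be the set of $(s,t)\in\cc$ with $\g^{s,t}=\lf$. It is a dense open subset of $\cc$. For an irreducible component $Y$ of $\CN(\lf')$, define
$$J(\lf,Y):=K.(\cc^\bullet+Y),\qquad X(\lf,Y):=\overline{J(\lf,Y)}\subset\CC .$$
These sets are irreducible, and $Y$ is stable under the connected group $L$. They play the role of the varieties $\CC(J_K(x))$ of \cite[\S2.2]{Bu2}. Note that $X(\g,Y)=Y$.

\begin{lm}\label{classes}
(i) Let $W$ be an irreducible closed subset of $\CC$. There is a pair $(\lf,Y)$ such that $W\subset X(\lf,Y)$ and $\dim\lf(p)=\dim\lf$ for all $p$ in a dense subset of $W$.\\
(ii) The variety $X=X(\lf,Y)$ has dimension $\dim K/L+2d+\dim Y$.\\
(iii) Every irreducible component of $X\cap\CN$ has dimension at least $\dim X-2d$.
\end{lm}
\begin{proof}
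(i) If $p=(x,y)\in\CC$ and $\lf=\lf(p)$, then $(x_s,y_s)\in\cc^\bullet$ and $(x_n,y_n)\in\CN(\lf')$. So the sets $J(\lf,Y)$ cover $\CC$. They are finite in number by Lemma \ref{closed}, so one of them meets $W$ in a dense subset.

(ii) Consider the surjective map $K\times_L(\cc^\bullet\times Y)\to J(\lf,Y)$. If $k.(c+p)=c'+p'$ with $c,c'\in\cc^\bullet$ and $p,p'\in Y$, then taking semisimple parts gives $k.c=c'$, so $k\in N_K(\lf)$. Since $N_K(\lf)/L$ is finite, the map has finite fibres.

(iii) Let $\chi(x,y)$ be the pair formed by the characteristic polynomials of $\ad x$ and $\ad y$. The morphism $\chi$ is $K$-invariant and depends only on $(x_s,y_s)$. Thus $\chi(X)\subset\overline{\chi(\cc)}$, a variety of dimension at most $2d$. Now $X\cap\CN$ is a fibre of $\chi_{\mid X}$, and the claim follows from the theorem on the dimension of fibres.
\end{proof}

\section{Equidimensionality of $\CN$}\label{proof}

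\subsection{Nilpotent pairs in a proper Levi subalgebra}

A pair $p\in\cc^\bullet+Y$ has the same centralizer in $\g_0$ and in $\lf_0$. This is the reduction on which \cite[\S2.3]{Bu2} rests. When the semisimple part vanishes, the centralizer in $\g_0$ always becomes larger.

\begin{prop}\label{jump}
Let $\lf\neq\g$ be admissible.\\
(i) For every $p\in\CN(\lf')$, we have $\dim\g_0^p>\dim\lf_0^p$.\\
(ii) The set $K.\CN(\lf')$ has dimension less than $\dim\g_1-d$.
\end{prop}
\begin{proof}
(i) Write $p=(x,y)$. The operators $\ad x$ and $\ad y$ are nilpotent, commute and preserve $\vf\neq\{0\}$. Hence $\vf^p\neq\{0\}$. The space $\vf^p$ is graded, and it is preserved by the automorphism $u$ of Lemma \ref{shift}. All its homogeneous components therefore have the same dimension. So $\vf_0^p\neq\{0\}$, and $\g_0^p=\lf_0^p\oplus\vf_0^p$ gives the claim.

(ii) By \eqref{dimKL} and Lemma \ref{conormal}(ii) applied to $\lf'$, the variety $K\times_L\CN(\lf')$ has dimension at most $\dim\g_1-d$. Consider its natural map onto $K.\CN(\lf')$. The fibre through $[k,p]$ contains the irreducible set $k(K^p)^\circ.[1,p]$. This set has dimension $\dim\g_0^p-\dim\lf_0^p$, which is positive by (i).
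\end{proof}

\subsection{Extension of the Levi subalgebra in codimension two}

Let $X=X(\lf,Y)$ and $N=\dim\g$. For $p=(x,y)\in\CC$ we have
\begin{equation}\label{kernel}
\lf(p)=\ker(\ad x)^N\cap\ker(\ad y)^N .
\end{equation}
Thus $p\mapsto\dim\lf(p)$ is upper semi-continuous. It equals $\dim\lf$ on the dense subset $J(\lf,Y)$, so it is at least $\dim\lf$ on $X$. Consequently
$$\partial X:=\{p\in X\mid\dim\lf(p)>\dim\lf\}$$
is a proper closed subset of $X$, and $\dim\lf(p)=\dim\lf$ on its complement.

\begin{prop}\label{extension}
Let $F$ be an irreducible component of $\partial X$ of codimension at least $2$ in $X$. Then a dense open subset of $F$ is contained in $K.(\lf_1\times\lf_{-1})$.
\end{prop}
\begin{proof}
On the reduced variety $X\setminus\partial X$, the spaces \eqref{kernel} are the kernels of a morphism of trivial vector bundles of constant rank. They form a subbundle of the trivial bundle with fibre $\g$, and $\kappa$ is non-degenerate on each of its fibres. Hence
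$$\varpi:X\setminus\partial X\longrightarrow\End(\g),\qquad p\longmapsto\varpi_{\lf(p)}$$
is a morphism.

Let $X^\circ$ be the complement in $X$ of the components of $\partial X$ other than $F$, and let $\nu:\widetilde X\to X^\circ$ be its normalization. Since $\nu$ is finite, $\nu^{-1}(F)$ has codimension at least $2$ in the normal variety $\widetilde X$. The matrix entries of $\varpi\circ\nu$ are regular outside $\nu^{-1}(F)$. They therefore extend, and we get a morphism $\widetilde\varpi:\widetilde X\to\End(\g)$.

By Lemma \ref{closed}, the set
$$\Gamma=\{(x,y,\pi)\in\g_1\times\g_{-1}\times K.\varpi_\lf\mid \pi(x)=x,\ \pi(y)=y\}$$
is closed in $\g_1\times\g_{-1}\times\End(\g)$. The morphism $(\nu,\widetilde\varpi)$ sends the dense subset $\nu^{-1}(J(\lf,Y))$ into $\Gamma$, so it sends all of $\widetilde X$ into $\Gamma$. As $\nu$ is surjective, we obtain $X^\circ\subset K.(\lf_1\times\lf_{-1})$. It remains to note that $F\cap X^\circ$ is open and dense in $F$.
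\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\g$ be any $\Z/m\Z$-graded semisimple Lie algebra. Every irreducible component of $\CN(\g)$ has dimension $\dim\g_1$. The map $K.e\mapsto\TT(e)$ is a bijection from the set of distinguished nilpotent orbits in $\g_1$ onto the set of these components.
\end{thm}
\begin{proof}
We use induction on $\dim\g$, the case $\g=\{0\}$ being clear. By Lemma \ref{conormal}, it is enough to derive a contradiction from the existence of an irreducible component $F$ of $\CN$ with $\dim F<\dim\g_1$.

\emph{Step 1: choice of a class.} By Lemma \ref{conormal}, $F$ is strictly contained in some $\TT(e)$. Since $F$ is a component, $\TT(e)\not\subset\CN$. Lemma \ref{classes}(i) gives a pair $(\lf,Y)$ with $\TT(e)\subset X(\lf,Y)$, and necessarily $\lf\neq\g$. So there are pairs $(\lf,Y)$ with
$$F\subset X(\lf,Y)\quad\mbox{and}\quad\lf\neq\g .$$
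Choose one for which $\dim\lf$ is maximal, and set $X=X(\lf,Y)$ and $d=d(\lf)\geqslant1$. By induction $\dim Y=\dim\lf'_1$. Lemma \ref{classes}(ii) and \eqref{dimKL} then give
\begin{equation}\label{dimX}
\dim X=\dim\g_1+d .
\end{equation}

\emph{Step 2: $F$ is an irreducible component of $\partial X$.} We have $F\subset\partial X$, because $\lf(p)=\g$ for $p\in F$. Let $W$ be an irreducible component of $\partial X$ containing $F$. Lemma \ref{classes}(i) gives a pair $(\h,Y')$ with $W\subset X(\h,Y')$ and $\dim\h>\dim\lf$. Since $F\subset X(\h,Y')$, the maximality of $\dim\lf$ forces $\h=\g$. Thus $W\subset\CN$, and $W=F$.

\emph{Step 3: an upper bound.} By \eqref{dimX}, the codimension of $F$ in $X$ is at least $d+1\geqslant2$. By Proposition \ref{extension}, a dense open subset of $F$ lies in $K.(\lf_1\times\lf_{-1})$. It consists of commuting nilpotent pairs, so it lies in $K.\CN(\lf')$. Proposition \ref{jump}(ii) yields
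$$\dim F<\dim\g_1-d .$$

\emph{Step 4: a lower bound.} The variety $F$ is an irreducible component of $X\cap\CN$. Lemma \ref{classes}(iii) and \eqref{dimX} yield
$$\dim F\geqslant\dim X-2d=\dim\g_1-d .$$
This contradicts Step 3.
\end{proof}

\begin{remark}
The proof relies on none of the previously known cases of \eqref{E}. In particular it gives a new proof, in characteristic $0$, of the theorems of Baranovsky and Premet.
\end{remark}

\section{Geometric consequences and the case of groups}\label{conseq}

\subsection{Symmetric Lie algebras}

Taking $m=2$ in Theorem \ref{main}, we obtain the conjecture of \cite{Bu1}.

\begin{cor}\label{symmetric}
The nilpotent commuting variety of a semisimple symmetric Lie algebra $\g=\kk\oplus\pp$ has pure dimension $\dim\pp$. Its irreducible components are in bijection with the $\pp$-distinguished nilpotent $K$-orbits.
\end{cor}

These orbits are classified in \cite{PT,Bu1}, so the components are now known explicitly in every type. In type AI the result reads as follows.

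\begin{cor}
Let $n\geqslant2$. The variety of pairs of commuting nilpotent symmetric $n\times n$ matrices has pure dimension $\binom{n+1}2-1$. It is irreducible if $n$ is odd and has two irreducible components if $n$ is even. The pairs $(x,f(x))$, where $x$ is symmetric and nilpotent of rank $n-1$ and $f\in T\K[T]$, are dense in it.
\end{cor}
\begin{proof}
Take $\g=\mathfrak{sl}_n$ and $\theta(x)=-{}^tx$, so that $K$ is the image of $\mathrm{SO}_n$. Let $e$ be symmetric and nilpotent. By the classical normal form, $\K^n$ is an orthogonal sum of $e$-cyclic subspaces, each determined up to isometry by its dimension.

If there are at least two summands, a traceless combination of the orthogonal projectors is a non-zero semisimple element of $\pp^e$. If there is only one, then $\pp^e=e\,\K[e]$. So the distinguished elements are those of rank $n-1$. They form one $\mathrm O_n$-orbit, with stabilizer $\{\pm1\}$. This is a single $\mathrm{SO}_n$-orbit for odd $n$ and the union of two for even $n$.
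\end{proof}

\subsection{Commuting unipotent pairs in arbitrary characteristic}\label{unip}

In this subsection $\K$ has arbitrary characteristic and $G$ is a connected semisimple group over $\K$, with Lie algebra $\g$. We write $\CC(G)$ for the variety of commuting pairs in $G$, and $\UU(G)$ for the closed subset of pairs of unipotent elements. The Jordan decomposition is $x=x_sx_u$.

In good characteristic the next theorem follows from \cite{Pr}. We know of no earlier proof in bad characteristic. It concerns the group and not its Lie algebra; for the latter in bad characteristic, see \cite{Ro}.

\begin{thm}\label{group}
Every irreducible component of $\UU(G)$ has dimension $\dim G$.
\end{thm}

We use the following facts, where $H$ is any connected reductive group.
\begin{itemize}
\item[(a)] $H$ has finitely many unipotent classes \cite{Lu1}.
\item[(b)] Let $s$ lie in a maximal torus $T$ of $H$. Then $C_H(s)^\circ$ is reductive, is generated by $T$ and the root subgroups $U_\alpha$ with $\alpha(s)=1$, and contains all unipotent elements of $C_H(s)$. If $H$ is semisimple and simply connected, $C_H(s)$ is connected \cite[1.12, 2.2, 2.11]{Hu2}.
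\item[(c)] Every closed unipotent subgroup of $H$ lies in a Borel subgroup \cite[30.4]{Hu1}.
\end{itemize}

\begin{proof}
The simply connected cover $\widetilde G\to G$ is bijective on unipotent elements, so it induces a finite bijection $\UU(\widetilde G)\to\UU(G)$. We may thus assume that $G$ is simply connected. Fix a maximal torus $T$ and a Borel subgroup $B=TU$.

For a Levi subgroup $L$, let $Z_L$ be its connected centre, $d=\dim Z_L$, and $L'$ its derived group. For an irreducible component $Y$ of $\UU(L')$, put
$$X(L,Y)=\overline{G.\big((Z_L\times Z_L)\cdot Y\big)} .$$
For $p=(x,y)\in\CC(G)$, let $\lf(p)$ be the space of fixed points of $\Ad x_s$ and $\Ad y_s$ in $\g$. We check the four results on which the proof of Theorem \ref{main} depends.

\smallskip
\emph{Analogue of Lemma \ref{conormal}.} By (a), $\UU(G)$ is covered by finitely many varieties $\overline{G.(v,C)}$, where $v$ is unipotent and $C$ is a connected component of $C_G(v)$. Each of them is irreducible of dimension $\dim G$.

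\smallskip
\emph{Analogue of Lemma \ref{classes}.} Parts (ii) and (iii) are proved as before, using the finiteness of $N_G(L)/L$ and the characteristic polynomials of $x$ and $y$ in a faithful representation. Thus $\dim X(L,Y)=\dim G/L+2d+\dim Y$, and the components of $X(L,Y)\cap\UU(G)$ have codimension at most $2d$ in $X(L,Y)$. Part (i) is needed only for an irreducible closed subset $W\subset\CC(G)$ which meets $\UU(G)$.

Every commuting pair $(x,y)$ lies in a Borel subgroup. Indeed, by (b), the elements $x_s,y_s$ are central in the connected reductive group $C_G(x_s,y_s)^\circ$, which has maximal rank and contains $x_u,y_u$; then (c) applies. Hence the projection
$$\{(gB,p)\in G/B\times W\mid g^{-1}.p\in B\times B\}\longrightarrow W$$
is proper and surjective. Let $\widetilde W$ be an irreducible component of its source which maps onto $W$. Let $\tau:\widetilde W\to T\times T$ send $(gB,p)$ to the class of $g^{-1}.p$ modulo $U\times U$.

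The set $\tau(\widetilde W)$ is irreducible and contains $(1,1)$. So its two projections generate a connected subgroup $S$ of $T$. Put $L=C_G(S)$; this is a Levi subgroup with $S\subset Z_L$. At a general point $(gB,p)$ of $\widetilde W$, with image $(s,t)$, the roots that are trivial on both $s$ and $t$ are exactly the roots of $L$. The semisimple parts of $g^{-1}.p$ commute and lie in $B$, so they are simultaneously $B$-conjugate to $(s,t)$ \cite[19.4]{Hu1}. By (b), the pair $p$ is then conjugate to an element of $(s,t)\cdot\UU(L')$, and $\dim\lf(p)=\dim L$. Since $W$ is irreducible, it lies in $X(L,Y)$ for some $Y$.

\smallskip
\emph{Analogue of Proposition \ref{jump}.} Let $L\neq G$ and $p\in\UU(L')$. By (c), after conjugation, we may assume that $L$ is a standard Levi subgroup and $p\in U\times U$. Choose a simple factor of $G$ not contained in $L$. The root subgroup of its highest root is central in $U$ and meets $L$ trivially. Hence $\dim C_G(p)>\dim C_L(p)$. As before, this gives
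$$\dim G.\UU(L')<\dim G/L+\dim L'=\dim G-d .$$

\smallskip
\emph{Analogue of Proposition \ref{extension}.} Let $N=\dim\g$. For $p=(x,y)\in\CC(G)$ we have the Fitting decomposition
$$\g=\big(\ker(\Ad x-1)^N\cap\ker(\Ad y-1)^N\big)\oplus\big(\im(\Ad x-1)^N+\im(\Ad y-1)^N\big),$$
whose first summand is $\lf(p)$. Let $X=X(L,Y)$ with $T\subset L$, and define $\partial X$ as before. On $X\setminus\partial X$ both summands have constant dimension, so the projector $\varpi(p)$ onto the first one is a regular function of $p$.

Let $\varpi_L$ be the projector onto $\Lie L$ along the remaining root spaces, and let $H$ be its stabilizer in $G$. The orbit $\Omega=G.\varpi_L$ is closed, as in Lemma \ref{closed}. The stabilizer of $\varpi_L$ in $\g$ is $T$-stable and contains $\Lie L$. It contains no root vector $e_\alpha\notin\Lie L$: we have $e_{-\alpha}\in\ker\varpi_L$, while $[e_\alpha,e_{-\alpha}]$ is a non-zero element of $\Lie T$, because $G$ is simply connected. So this stabilizer is $\Lie L$. It follows that $H^\circ=L$ and $\Omega\cong G/H$. Therefore
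$$\Gamma=G.\big(L\times L\times\{\varpi_L\}\big)\cong G\times_H(L\times L)$$
is closed in $G\times G\times\End(\g)$. It contains $(p,\varpi(p))$ for general $p\in X$. The proof of Proposition \ref{extension} now shows that any component of $\partial X$ of codimension at least $2$ has a dense open subset contained in $G.(L\times L)$.

\smallskip
With these four results, Steps 1 to 4 of the proof of Theorem \ref{main} apply with $\dim G$ in place of $\dim\g_1$. The two sets to which Lemma \ref{classes}(i) is applied there both contain $F$, so they meet $\UU(G)$.
\end{proof}

\begin{remark}
The irreducible components of $\UU(G)$ are thus the varieties $\overline{G.(v,C)}$, where $v$ is unipotent and $C$ is a connected component of $C_G(v)$ consisting of unipotent elements.
\end{remark}

\end{document}
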